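# The Deb–Sokal master T-fractions by deleting the last letter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deb and Sokal found Thron-type continued fractions that enumerate D-permutations by infinitely many statistics. Their proofs use three bijections onto labelled Schröder paths. We prove the same theorems from a two-term recurrence. The idea is to count prefixes of permutations, remembering only the relative order of the letters that exceed the length of the prefix. Deleting the last letter gives the recurrence, and ratios of generating functions give the continued fraction. The argument also yields Deb's cycle-counting extensions. It uses no outside results.

## 1. The theorems and earlier proofs

Let $[m]=\{1,\dots,m\}$. A permutation $\sigma$ of $[2n]$ is a *D-permutation* if $\sigma(i)\ge i$ for odd $i$ and $\sigma(i)\le i$ for even $i$. Write $\mathfrak D_{2n}$ for the set of these.

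For any permutation $\sigma$, define

$$
\begin{array}{lll}
\mathrm{cr}(i)=\#\{j<i: i<\sigma(j)<\sigma(i)\}, & \mathrm{ne}(i)=\#\{j<i:\sigma(j)>\sigma(i)\} & \text{if }\sigma(i)>i,\\[1mm]
\mathrm{cr}(i)=\#\{j>i: \sigma(i)<\sigma(j)<i\}, & \mathrm{ne}(i)=\#\{j>i:\sigma(j)<\sigma(i)\} & \text{if }\sigma(i)<i.
\end{array}
$$

For a fixed point $i$, put
$$\mathrm{lev}(i)=\#\{j<i:\sigma(j)>i\}=\#\{j>i:\sigma(j)<i\}.$$
In [DS] these five statistics are called ucross, unest, lcross, lnest and psnest.

Each index has a *type* and a *factor*. The factors come from six families of commuting indeterminates.

| type of $i$ | condition | factor |
|---|---|---|
| valley | $\sigma^{-1}(i)>i<\sigma(i)$ | $a_{\mathrm{cr}(i),\mathrm{ne}(i)}$ |
| peak | $\sigma^{-1}(i)<i>\sigma(i)$ | $b_{\mathrm{cr}(i),\mathrm{ne}(i)}$ |
| double fall | $\sigma^{-1}(i)>i>\sigma(i)$ | $c_{\mathrm{cr}(i),\mathrm{ne}(i)}$ |
| double rise | $\sigma^{-1}(i)<i<\sigma(i)$ | $d_{\mathrm{cr}(i),\mathrm{ne}(i)}$ |
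| fixed point | $\sigma(i)=i$ | $e_{\mathrm{lev}(i)}$ for even $i$, $f_{\mathrm{lev}(i)}$ for odd $i$ |

The weight $\mathrm{wt}(\sigma)$ is the product of the factors of all indices. Put
$$A_k=\sum_{\mu+\nu=k-1}a_{\mu,\nu}\qquad(\mu,\nu\ge0),$$
and define $B_k,C_k,D_k$ in the same way from $b,c,d$. All four sums are zero for $k=0$. Finally, write
$$
T(\alpha)=\cfrac{1}{1-\alpha_0t-\cfrac{\alpha_1t}{1-\cfrac{\alpha_2t}{1-\cfrac{\alpha_3t}{1-\cdots}}}}\,.
$$
Our $\alpha_0$ is the coefficient $\delta_1$ of [DS].

The main theorem is the first master T-fraction.

**Theorem 1** ([DS, Theorem 3.11]). *We have*
$$\sum_{n\ge0}t^n\sum_{\sigma\in\mathfrak D_{2n}}\mathrm{wt}(\sigma)=T(\alpha),$$
*where $\alpha_{2k-1}=A_kB_k$ for $k\ge1$ and $\alpha_{2k}=(e_k+C_k)(f_k+D_k)$ for $k\ge0$.*

We also prove its companions. Let $\mathrm{cr}'(i)$ and $\mathrm{ne}'(i)$ be the values of $\mathrm{cr}(i)$ and $\mathrm{ne}(i)$ for $\sigma^{-1}$. Define $\mathrm{wt}'(\sigma)$ by using these primed subscripts throughout the table. Define $\mathrm{wt}^{\rm mix}(\sigma)$ by using them only at double rises. In both cases the types are those of $\sigma$. Let $\mathrm{cyc}(\sigma)$ be the number of cycles of $\sigma$.

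**Theorem 2** ([DS, Theorem 3.12]). *Theorem 1 holds with $\mathrm{wt}'$ in place of $\mathrm{wt}$.*

**Theorem 3.** *Suppose that $a_{\mu,\nu}=a_{\mu+\nu}$ depends only on $\mu+\nu$. Let $W$ be any one of $\mathrm{wt}$, $\mathrm{wt}'$, $\mathrm{wt}^{\rm mix}$. Then*
$$\sum_{n\ge0}t^n\sum_{\sigma\in\mathfrak D_{2n}}\lambda^{\mathrm{cyc}(\sigma)}W(\sigma)=T(\alpha),$$
*where $\alpha_{2k-1}=(\lambda+k-1)a_{k-1}B_k$ and $\alpha_{2k}=(\lambda e_k+C_k)(\lambda f_k+D_k)$.*

The case $W=\mathrm{wt}^{\rm mix}$ is the second master T-fraction [DS, Theorem 4.10]. The other two cases are due to Deb [De, Section 4].

### Earlier proofs

The only earlier proof of Theorem 1 that I know is [DS, §§6.1–6.4], which builds on Foata–Zeilberger [FZ] and Randrianarivony [Ra]. It has four stages:

1. Map a D-permutation to a labelled path, and relate heights and labels to the statistics in five lemmas.
2. Reconstruct a permutation from two inversion tables.
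3. Prove by double counting that the result is a D-permutation.
4. Apply the Schröder-path form of Flajolet's theorem [Fl].

Theorem 2 is proved there with a second labelling and a second inverse map. The second master T-fraction uses a third bijection, modelled on Biane's [Bi]. Altogether, Sections 6 and 7 of [DS] contain nineteen lemmas. Deb [De] keeps the first two bijections and reinterprets them with Laguerre digraphs in order to count cycles.

### What is new

The theorems are known; the contribution is the proof.

The left-to-right construction in [DS, §7] forgets all values greater than the current position. It therefore cannot separate $\mathrm{cr}$ from $\mathrm{ne}$ at a valley, as noted in [DS, §7.4], and does not give Theorem 1. We observe that it is enough to remember the *relative order* of those values.

Theorem 1 then reduces to listing the ways of adding one letter. There is no path encoding, no inequality for labels, and no inverse map to construct. The D-condition simply selects rows of a table. Theorem 2 selects different rows of the same table, and Theorem 3 changes some of its entries.

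Several ingredients are classical. Our large letters behave like a priority queue considered up to order isomorphism, as in the file histories of Françon [Fr] and Flajolet–Françon–Vuillemin [FFV]. The recurrence is of the kind introduced by Stieltjes [St], and solving it by successive ratios goes back to Euler. Everything needed is proved below.

## 2. Proof of Theorem 1

### Prefixes

The type and factor of $i$ can be read from the first $i$ letters of the word $\sigma(1)\sigma(2)\cdots$. Indeed:

- $\sigma^{-1}(i)<i$ means that the letter $i$ has already occurred.
- If $\sigma(i)\ge i$, the statistics of $i$ are defined by the earlier letters.
- If $\sigma(i)<i$, then $\mathrm{cr}(i)$ and $\mathrm{ne}(i)$ count the letters not yet used in the intervals $(\sigma(i),i)$ and $[1,\sigma(i))$, respectively.

These rules define types, factors and a weight for every word $w_1\cdots w_m$ of distinct positive integers.

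In such a word, call a letter *large* if it exceeds $m$. Call an element of $[m]$ a *hole* if it does not occur. There are as many holes as large letters, and their common number is the *height*.

Identify two words of length $m$ if they have the same letters $\le m$ in the same positions, and their large letters are in the same relative order. An equivalence class is a *prefix*. For example, $7192$ and $5162$ are the same prefix, of height 2, with holes 3 and 4.

The factor of $i$ depends only on comparisons among $w_1,\dots,w_i,1,\dots,i$. So a prefix has a well-defined weight. There are finitely many prefixes of length $m$, and those of height 0 are exactly the permutations of $[m]$.

Deleting the last letter respects the identification. Thus each nonempty prefix is the *child* of a unique *parent*. The weight of a child of length $m$ is the weight of its parent times the factor of $m$.

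**Lemma 4.** *Fix a prefix of length $m-1$ and height $k$. Sort its children by the type of $m$. Their heights, and the sums of their factors at $m$, are as follows.*

| type of $m$ | is $m$ an earlier letter? | last letter | height | sum of factors |
|---|---|---|---|---|
| valley | no | $>m$ | $k+1$ | $A_{k+1}$ |
| double rise | yes | $>m$ | $k$ | $D_k$ |
| fixed point | no | $=m$ | $k$ | $e_k$ ($m$ even), $f_k$ ($m$ odd) |
| double fall | no | $<m$ | $k$ | $C_k$ |
| peak | yes | $<m$ | $k-1$ | $B_k$ |

*Proof.* The $k$ large letters of the parent are all at least $m$, so only the smallest can equal $m$. A child is therefore specified by:

1. whether the smallest large letter of the parent is $m$ (possible only if $k\ge1$);
2. the last letter $w_m$ if $w_m\le m$, and otherwise its rank among the letters exceeding $m$.

Every choice that repeats no letter occurs, because we may space the large letters as far apart as we wish. Different choices give different children.

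Let $h$ be the number of earlier letters exceeding $m$. Then $h=k-1$ if $m$ is an earlier letter, and $h=k$ otherwise.

If $w_m>m$, the child has height $h+1$. There are $h+1$ possible ranks for $w_m$. The numbers $\mathrm{cr}(m)$ and $\mathrm{ne}(m)$ count how many of the $h$ letters lie below and above $w_m$. So $(\mathrm{cr}(m),\mathrm{ne}(m))$ runs once through the pairs with sum $h$.

If $w_m<m$, the child has height $h$, and $w_m$ is any of the $k$ holes of the parent. The numbers $\mathrm{cr}(m)$ and $\mathrm{ne}(m)$ count the parent's holes above and below $w_m$. So $(\mathrm{cr}(m),\mathrm{ne}(m))$ runs once through the pairs with sum $k-1$.

If $w_m=m$, both the height and $\mathrm{lev}(m)$ equal $k$. ∎

*Example.* The prefix $7192$ has three valley children, $71826$, $61827$ and $61728$, with factors $a_{0,2}$, $a_{1,1}$ and $a_{2,0}$. It has two peak children, $51623$ and $51624$, with factors $b_{1,0}$ and $b_{0,1}$.

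### The recurrence

Let $S(m,k)$ be the total weight of the prefixes of length $m$ and height $k$ in which $w_i\ge i$ for odd $i$ and $w_i\le i$ for even $i$. Then
$$S(2n,0)=\sum_{\sigma\in\mathfrak D_{2n}}\mathrm{wt}(\sigma).$$

The condition passes from child to parent. It allows the first three rows of Lemma 4 when $m$ is odd, and the last three when $m$ is even. Put $E_k=e_k+C_k$ and $F_k=f_k+D_k$. For $m\ge1$ and $k\ge0$ we obtain
$$
S(m,k)=\begin{cases}
F_k\,S(m-1,k)+A_k\,S(m-1,k-1), & m\text{ odd},\\[1mm]
E_k\,S(m-1,k)+B_{k+1}\,S(m-1,k+1), & m\text{ even},
\end{cases}\tag{1}
$$
with $S(0,k)=\delta_{k0}$ and $S(m,-1)=0$. Theorem 1 now follows from the next lemma.

**Lemma 5.** *Let $A_k,B_k,E_k,F_k$ be any elements of a commutative ring. The solution of (1) with these boundary values satisfies $\sum_nS(2n,0)t^n=T(\alpha)$, where $\alpha_{2k-1}=A_kB_k$ and $\alpha_{2k}=E_kF_k$.*

*Proof.* Each coefficient of $t^n$ on either side is an integer polynomial in the given elements. We may therefore take these elements to be indeterminates and work over their field of fractions. Put
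$$X_k=\sum_{n\ge0}S(2n,k)t^n,\qquad Y_k=\sum_{n\ge0}S(2n+1,k)t^n.$$
With $X_{-1}=0$, recurrence (1) reads
$$Y_k=F_kX_k+A_kX_{k-1},\qquad X_k=\delta_{k0}+tE_kY_k+tB_{k+1}Y_{k+1}.\tag{2}$$

In (1) the height increases only at odd steps, and then by one. Hence $S(m,k)=0$ for $m<2k-1$. For $k\ge1$ it follows that
$$S(2k-1,k)=A_kS(2k-2,k-1),\qquad S(2k,k)=E_kS(2k-1,k),$$
and these are nonzero by induction. So $X_k$ has order exactly $k$ in $t$, and for $k\ge1$ the series $Y_k$ has order exactly $k-1$. Therefore
$$\rho_{2k-1}=\frac{tB_kY_k}{X_{k-1}},\qquad \rho_{2k}=\frac{F_kX_k}{Y_k}\qquad(k\ge1)$$
are power series of order one.

For $k\ge1$, divide the two equations in (2) by $Y_k$ and $X_k$, respectively:
$$1=\rho_{2k}+\frac{\alpha_{2k-1}t}{\rho_{2k-1}},\qquad 1=\frac{\alpha_{2k}t}{\rho_{2k}}+\rho_{2k+1}.$$
Thus $\rho_j=\alpha_jt/(1-\rho_{j+1})$ for all $j\ge1$. For $k=0$, the equations give $Y_0=F_0X_0$ and then $X_0=1/(1-\alpha_0t-\rho_1)$. Repeated substitution yields $X_0=T(\alpha)$. ∎

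This completes the proof of Theorem 1.

## 3. The companion theorems

### Proof of Theorem 2

Put $\tau=\sigma^{-1}$. Inversion preserves valleys, peaks, fixed points and their levels. It exchanges double rises with double falls. Hence $\mathrm{wt}'(\sigma)$ is $\mathrm{wt}(\tau)$ with the families $c$ and $d$ exchanged.

Moreover, $\sigma$ is a D-permutation exactly when each odd index of $\tau$ is a valley, double fall or fixed point, and each even index of $\tau$ is a peak, double rise or fixed point.

Let $S(m,k)$ be the total weight of the prefixes obeying this condition, with $c$ and $d$ exchanged. By Lemma 4, the double falls at odd steps contribute $D_k$, and the double rises at even steps contribute $C_k$. Neither changes the height. So (1) holds unchanged, and Lemma 5 applies. ∎

### Proof of Theorem 3

For a prefix $w$ of length $m$, form the directed graph on $[m]$ with an arrow $i\to w_i$ whenever $w_i\le m$. All in-degrees and out-degrees are at most one, so its components are cycles and paths. Each path, possibly a single vertex, runs from a hole to the position of a large letter. The paths thus pair the holes with the large letters.

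Let $\mathrm{cyc}(w)$ be the number of cycles in this graph, and multiply the weight of $w$ by $\lambda^{\mathrm{cyc}(w)}$. Passing from a parent to a child adds only the vertex $m$ and arrows incident with it. This gives the following standard observation (compare [El, §3.1] and [DS, Lemma 7.7]).

> $(*)$ A fixed point creates one cycle. A peak creates one cycle if the parent's hole $w_m$ is paired with the large letter that becomes $m$. No other child creates a cycle.

In particular, the fixed-point entries of Lemma 4 become $\lambda e_k$ and $\lambda f_k$.

**The cases $W=\mathrm{wt}$ and $W=\mathrm{wt}'$.** Conjugation by $i\mapsto2n+1-i$ is an involution of $\mathfrak D_{2n}$. It exchanges valleys with peaks, double rises with double falls, and even with odd fixed points. It preserves the number of cycles and, by their definitions, the values of $\mathrm{cr},\mathrm{ne},\mathrm{cr}',\mathrm{ne}',\mathrm{lev}$ at corresponding indices.

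It therefore suffices to prove the statement with $a\leftrightarrow b$, $c\leftrightarrow d$ and $e\leftrightarrow f$. That is, we let $a$ be arbitrary, assume $b_{\mu,\nu}=b_{\mu+\nu}$, and must obtain
$$\alpha_{2k-1}=A_k(\lambda+k-1)b_{k-1}$$
with the same $\alpha_{2k}$.

Each of the $k$ peak children in Lemma 4 now has factor $b_{k-1}$. By $(*)$, exactly one of them creates a cycle. So for both weights, (1) holds with $B_k$ replaced by $(\lambda+k-1)b_{k-1}$ and with
$$E_k=\lambda e_k+C_k,\qquad F_k=\lambda f_k+D_k.\tag{3}$$
Lemma 5 gives the result.

**The case $W=\mathrm{wt}^{\rm mix}$.** A valley $i$ has factor $a_h$, where $h=\#\{j<i:w_j>i\}$. A double rise $i$, with $w_\ell=i$, has
$$\mathrm{cr}'(i)=\#\{j:\ell<j<i,\ w_j>i\},\qquad \mathrm{ne}'(i)=\#\{j<\ell:w_j>i\}.$$
So no factor depends on the relative order of the large letters, and we forget that order too. The resulting coarser prefixes are the partial permutations of [Bi] and [DS, §7].

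Now any of the parent's $k$ large letters may become $m$, and a last letter exceeding $m$ has no rank to choose. The heights in Lemma 4 and its double-fall row are unchanged. The three remaining non-fixed rows are as follows.

- There is one valley child, with factor $a_k$.
- There are $k$ double-rise children. The pair $(\mathrm{cr}'(m),\mathrm{ne}'(m))$ counts the parent's large letters to the right and left of the chosen one. The factors sum to $D_k$.
- At a peak, the factor depends only on the chosen hole. For each hole, exactly one of the $k$ large letters creates a cycle, by $(*)$. The total is $(\lambda+k-1)B_k$.

Hence (1) holds with (3), with $A_k$ replaced by $a_{k-1}$, and with $B_k$ replaced by $(\lambda+k-1)B_k$. Lemma 5 finishes the proof. ∎

## 4. The versions with finitely many variables

For completeness we give the substitutions, taken from [DS], that yield the theorems about records.

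An index $i$ is a *record* if $\sigma(j)<\sigma(i)$ for all $j<i$. It is an *antirecord* if $\sigma(j)>\sigma(i)$ for all $j>i$. By the pigeonhole principle, a record has $\sigma(i)\ge i$ and an antirecord has $\sigma(i)\le i$. The definitions then show:

- If $\sigma(i)>i$, then $i$ is not an antirecord, and it is a record exactly when $\mathrm{ne}(i)=0$.
- If $\sigma(i)<i$, then $i$ is not a record, and it is an antirecord exactly when $\mathrm{ne}(i)=0$.
- A fixed point is both if its level is 0, and neither otherwise.

Also $\mathrm{ne}'(i)=\mathrm{ne}(\sigma^{-1}(i))$, so $\mathrm{ne}'$ detects record and antirecord values in the same way.

In each of the families $a,b,c,d$, replace the variable with subscripts $(\mu,\nu)$ by $p^\mu x$ if $\nu=0$, and by $p^\mu q^\nu u$ if $\nu>0$. Use the following parameters.

| family | $(x,u,p,q)$ |
|---|---|
| $a$ | $(y_1,v_1,p_{+1},q_{+1})$ |
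| $b$ | $(x_1,u_1,p_{-1},q_{-1})$ |
| $c$ | $(x_2,u_2,p_{-2},q_{-2})$ |
| $d$ | $(y_2,v_2,p_{+2},q_{+2})$ |

Set $e_0=z_{\rm e}$ and $f_0=z_{\rm o}$. For $k\ge1$, set $e_k=s_{\rm e}^kw_{\rm e}$ and $f_k=s_{\rm o}^kw_{\rm o}$.

For $k\ge1$, each of $A_k,B_k,C_k,D_k$ becomes
$$p^{k-1}x+q\,\frac{p^{k-1}-q^{k-1}}{p-q}\,u$$
in its own parameters. Theorems 1 and 2 become the 22-variable T-fractions [DS, Theorems 3.9 and 3.13]. Setting all the $p$, $q$ and $s$ variables to 1 gives the 12-variable T-fraction [DS, Theorem 3.3]. Its coefficients are $\alpha_0=z_{\rm e}z_{\rm o}$ and, for $k\ge1$,
$$
\begin{aligned}
\alpha_{2k-1}&=[x_1+(k-1)u_1]\,[y_1+(k-1)v_1],\\
\alpha_{2k}&=[x_2+(k-1)u_2+w_{\rm e}]\,[y_2+(k-1)v_2+w_{\rm o}].
\end{aligned}
$$

If $v_1=y_1$ and $q_{+1}=p_{+1}$, then $a_{\mu,\nu}=p_{+1}^{\mu+\nu}y_1$, so Theorem 3 applies. The weight $\mathrm{wt}^{\rm mix}$ gives [DS, Theorems 4.2 and 4.7]. The weight $\mathrm{wt}$ gives [DS, Conjecture 4.1], first proved in [De].

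In the December 2022 version of [DS, Theorem 4.7], the factor $p_{+1}^{k}$ in $\alpha_{2k-1}$ is a misprint for $p_{+1}^{k-1}$. This is already visible at $n=1$, since the permutation $21$ has no crossings.
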